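\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Sharp bounds for rooted, fractional and matrix versions of the rainbow cycle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subgraph of an edge-colored graph is rainbow if it repeats no color. Average degree of order $\log n\log\log n$ forces a rainbow cycle in a properly edge-colored $n$-vertex graph, and it is not known whether the factor $\log\log n$ is needed. The known proofs pass to an expander and find a rainbow cycle through an arbitrary vertex of it. We show that for this conclusion the factor is necessary, even under a log-Sobolev inequality: the log-Sobolev constant that forces a rainbow cycle through every vertex is $\Theta(\log\log n)$. In contrast, the factor disappears from the fractional form of the rainbow subdivision problem of Jiang, Methuku and Yepremyan. Average degree $O_t(\log n)$ forces a random subdivision of $K_t$ with fixed branch vertices that uses each color at most once in expectation, and this order is optimal. Finally, if the color classes are replaced by symmetric orthogonal matrices, then the logarithmic bound fails and the answer becomes $(\log n)^{2-o(1)}$. The original problem remains open.
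\end{abstract}

\section{Introduction}\label{s1}
Tur\'an-type problems ask how dense a graph can be if it avoids given subgraphs. Keevash, Mubayi, Sudakov and Verstra\"ete \cite{KMSV} began the systematic study of their colored counterparts. Call an edge coloring \emph{proper} if every color class is a matching, and call a subgraph or a walk \emph{rainbow} if it uses no color twice. The task is then to find the largest average degree of a properly edge-colored graph with no rainbow member of a given family.

For cycles and for subdivisions of a fixed clique, the answer is known to be $\log n$ up to a power of $\log\log n$. We do not remove this last factor, nor do we show that it is needed. We instead settle three closely related problems, two of them up to a constant factor. Their answers are all different, and they mark the limits of two general approaches to the original questions.

\subsection{Rainbow cycles}
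The hypercube, colored by edge directions, has degree $\log_2 n$ and no rainbow cycle. This suggests the following question.

\begin{problem}[\cite{KMSV}]\label{p1}
Is there a constant $K$ such that average degree $K\log n$ forces a rainbow cycle in every properly edge-colored $n$-vertex graph?
\end{problem}

After work of Das, Lee and Sudakov \cite{DLS}, Janzer \cite{Janzer} and Tomon \cite{Tomon}, the bound $O(\log^2 n)$ was proved by Janzer and Sudakov \cite{JS} and by Kim, Lee, Liu and Tran \cite{KLLT}. The best known bound, $O(\log n\log\log n)$, is due to Alon, Buci\'c, Sauermann, Zakharov and Zamir \cite{ABSZZ}, and Lin \cite{Lin} recently gave a short proof. Both proofs pass to an expander. In the formulation of \cite{Lin}, this is a subgraph, with $n$ vertices and average degree $d$ say, in which
\begin{equation}\label{iso}
e(U,\overline U)\ge \rho\,|U|\log (n/|U|)\qquad\text{for every nonempty vertex set } U,
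\end{equation}
where $\rho$ has order $d/\log n$. Both then find a rainbow cycle through an \emph{arbitrary} vertex of the expander.

The factor $\log\log n$ already appears when one uses \eqref{iso} to bound the diameter. So one may hope to remove it by a stronger notion of expansion, and the natural candidate is the functional form of \eqref{iso}. For a real function $g$ on a finite set $X$, put
\[
\Ent_X(g^2)=\sum_{v\in X}g(v)^2\log\frac{|X|\,g(v)^2}{\sum_{u\in X}g(u)^2}.
\]

\begin{definition}\label{sob}
A graph $G$ is a \emph{$\rho$-Sobolev expander} if every $g:V(G)\to\mathbb R$ satisfies
\[
\cE_G(g):=\sum_{uv\in E(G)}(g(u)-g(v))^2\ \ge\ \rho\Ent_{V(G)}(g^2).
\]
\end{definition}

Indicator functions give \eqref{iso}, and in particular $\rho\le\delta(G)/\log n$. We will see that every graph contains a weighted expander of this kind with $\rho$ of order $d/\log n$, and that in such expanders distances are bounded with no loss of $\log\log n$, however the colors are weighted. Our main result says that for rainbow cycles the loss is nevertheless real.

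\begin{theorem}\label{rooted}
There is a constant $c>0$ such that the following hold for all sufficiently large $n$.
\begin{itemize}
\item[(i)] If $\rho\ge4\log(10\log n)$, then every vertex of a properly edge-colored $n$-vertex $\rho$-Sobolev expander lies on a rainbow cycle.
\item[(ii)] There is an $n$-vertex $(c\log\log n)$-Sobolev expander, properly edge-colored with $O(\log n\log\log n)$ colors, that contains a set $R$ of at least $\lfloor\sqrt n\rfloor$ vertices lying on no rainbow cycle. Moreover, at least $n/2$ vertices cannot be reached from $R$ by a rainbow path.
\end{itemize}
\end{theorem}

Part (i) is the argument of \cite{ABSZZ,Lin}, and part (ii) is new. All degrees in (ii) have order $\log n\log\log n$, so the log-Sobolev constant is within a constant factor of the largest value that the degrees allow. With one more logarithm, the obstruction affects almost all pairs of vertices.

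\begin{corollary}\label{pairs}
For infinitely many $N$, there is a properly edge-colored $N$-vertex $\rho$-Sobolev expander with $\rho=\Omega(\log\log\log N)$ and maximum degree $O(\rho\log N)$, in which only $o(N^2)$ pairs of vertices are joined by a rainbow path.
\end{corollary}

Thus expanders of degree $K\log n$ need not be rainbow connected, even for most pairs, however large the constant $K$ is.

\subsection{Rainbow subdivisions}
We write $TK_t$ for a subdivision of $K_t$. Jiang, Methuku and Yepremyan raised the analogue of Problem \ref{p1} for these graphs.

\begin{problem}[\cite{JMY}]\label{p2}
For fixed $t\ge3$, does average degree $O_t(\log n)$ force a rainbow $TK_t$ in every properly edge-colored $n$-vertex graph?
\end{problem}

Polylogarithmic bounds were obtained in \cite{JLMY,Tomon,Wang}. Kuang and Wang \cite{KW} then proved that average degree $O(t^2\log n(\log\log n)^6)$ suffices, by joining $t$ arbitrary vertices of an expander. We show that the fractional relaxation of their statement holds with no iterated logarithm.

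\begin{theorem}\label{fractional}
For every $t\ge3$ there is $C_t$ with the following property. Every properly edge-colored graph on $n\ge2$ vertices with average degree at least $C_t\log n$ has vertices $v_1,\dots,v_t$, and a probability distribution on the copies of $TK_t$ with these branch vertices, under which each color appears at most once in expectation.
\end{theorem}

The order $\log n$ is optimal. Indeed, in the hypercube $v_1$ and $v_2$ differ in some coordinate, and the corresponding color appears at least $t-1$ times in every such subdivision.

\subsection{Dissociated matrices}
Another approach to Problem \ref{p1} is to count closed walks by traces. Call real symmetric orthogonal $N\times N$ matrices $M_1,\dots,M_d$ \emph{dissociated} if
\[
\tr(M_{c_1}\cdots M_{c_\ell})=0\qquad\text{whenever $\ell\ge1$ and $c_1,\dots,c_\ell$ are distinct.}
\]
Let $\mu(d)$ be the supremum, over all such families, of the dimension of their common fixed space divided by $N$. If an $n$-vertex graph has no rainbow cycle and its $d$ color classes are perfect matchings, then their adjacency matrices are dissociated, so $1/n\le\mu(d)$. For commuting matrices, the positivity of $\prod_c(I+M_c)$ bounds the ratio by $2^{-d}$. An exponential bound in general would solve Problem \ref{p1} for all such graphs. It turns out to be far from true.

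\begin{theorem}\label{matrix}
We have
\[
\exp\bigl(-O(\sqrt d\,\log^2d)\bigr)\ \le\ \mu(d)\ \le\ \exp\bigl(-\Omega(\sqrt d)\bigr).
\]
\end{theorem}

The upper bound follows from an inequality of Pisier \cite{Pisier}, and the lower bound is new. So the trace conditions give $d=O(\log^2n)$, the order reached in \cite{JS,KLLT}. No argument that uses only these conditions and the relative dimension of the fixed space can give $d=o(\log^2n/(\log\log n)^4)$.

\medskip
\noindent\textbf{Notation.} We write $d(G)$ and $\delta(G)$ for the average and minimum degree of $G$, $C$ for its set of colors, and $\gamma(uv)$ for the color of an edge $uv$. Logarithms are natural unless a base is shown, and $x_+=\max\{x,0\}$. For probability measures on a finite set, $\mathrm H(\pi)=-\sum_u\pi_u\log\pi_u$ and $D(\nu\|\pi)=\sum_u\nu_u\log(\nu_u/\pi_u)$.

\section{Proof overview}\label{s2}
\textbf{AVERAGING.} For Theorem \ref{fractional}, we choose a probability measure on the vertices that maximizes an edge count minus a multiple of the entropy. This is a weighted form of the log-maximal subgraphs of \cite{Wang,ABSZZ,KW}, and it satisfies a log-Sobolev inequality. In Herbst's argument (see \cite{BGL}), a color of weight $\omega$ then contributes $O(\omega/\rho)$ to distances, summed over all scales. Duality turns this into random paths.

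\medskip\noindent
\textbf{TRAPPING.} For Theorem \ref{rooted}(ii), we split the colors into $2^m$ blocks. A path from $R$ to the main part of the graph must cross $m+1$ stages. During a stage, the graph counts the colors used from each surviving block, and afterwards only the more heavily used half of the blocks survive. This is the adversary strategy of Azar, Naor and Rom \cite{ANR} for online load balancing, and it exhausts the last block. To expand, the graph must forget the discarded blocks, and a path could exploit this by going backwards. We prevent that by storing the color with which the current stage was entered.

\medskip\noindent
\textbf{CANCELLING.} For Theorem \ref{matrix}, we enlarge a family of about $B$ matrices by $\sqrt B$ identity matrices. Rainbow words of length $\ell$ then have average normalized trace at most $B^{-\ell/2}$. We cancel this, one length at a time, by a ring of truncated hypercubes.

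\section{Weighted expanders}\label{s3}
\begin{definition}
Let $\pi$ be a positive probability measure on the vertices of a graph $H$. We call $(H,\pi)$ a \emph{weighted $\rho$-expander} if, for every $F:V(H)\to\mathbb R$, the probability measure $\nu$ proportional to $\pi e^{-F}$ satisfies
\begin{equation}\label{wexp}
\rho\,D(\nu\|\pi)\le\sum_u\nu_u\sum_{v\in N_H(u)}\min\{1,(F(v)-F(u))_+^2\}.
\end{equation}
\end{definition}

A $\rho$-Sobolev expander with the uniform measure has this property. Indeed, for $g=\sqrt\nu$, an edge with $\Delta=F(v)-F(u)\ge0$ contributes $\nu_u(1-e^{-\Delta/2})^2$ to $\cE(g)$.

\begin{lemma}\label{extract}
Let $G$ have $n\ge2$ vertices and let $0<\rho<d(G)/(4\log n)$. Then $G$ contains a weighted $\rho$-expander $(H,\pi)$ with a set $V'\subseteq V(H)$ such that $|V'|\ge2$ and $d(H[V'])\ge2\rho\log|V'|$.
\end{lemma}

\begin{proof}
Let $\pi$ be a probability measure on $V(G)$ maximizing
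\[
\Phi(\pi)=\sum_{uv\in E(G)}\frac{\pi_u\pi_v}{\pi_u+\pi_v}-\rho\,\mathrm H(\pi),
\]
where $0/0=0$. The uniform measure shows that $\Phi(\pi)\ge d(G)/4-\rho\log n>0$. Let $H$ be induced by the support of $\pi$, and put $\theta_{uv}=\pi_v/(\pi_u+\pi_v)$. By the Lagrange conditions, $\sum_{v\in N_H(u)}\theta_{uv}^2+\rho\log\pi_u$ is the same for all $u\in V(H)$. Averaging against $\pi$ shows that its value is $\Phi(\pi)$. Averaging against $\nu$ instead, and using $\Phi(\nu)\le\Phi(\pi)$, we get
\[
\rho\,D(\nu\|\pi)\le\sum_{uv\in E(H)}\Bigl(\theta_{uv}^2\nu_u+\theta_{vu}^2\nu_v-\frac{\nu_u\nu_v}{\nu_u+\nu_v}\Bigr)
=\sum_{uv\in E(H)}\frac{(\theta_{uv}\nu_u-\theta_{vu}\nu_v)^2}{\nu_u+\nu_v}.
\]
If $\Delta=F(v)-F(u)\ge0$, then $\theta_{vu}\nu_v=e^{-\Delta}\theta_{uv}\nu_u$. So the term of $uv$ is at most $\nu_u(1-e^{-\Delta})^2$, which proves \eqref{wexp}.

Now let $V_s=\{u:\pi_u>s\}$. The measure $\pi$ is a mixture of the uniform measures on these sets, with weights $|V_s|\,ds$. Since $\Phi(\pi)>0$ and entropy is concave,
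\[
\int_0^1e(H[V_s])\,ds=\sum_{uv\in E(H)}\min\{\pi_u,\pi_v\}>\rho\,\mathrm H(\pi)\ge\rho\int_0^1|V_s|\log|V_s|\,ds.
\]
Hence $e(H[V_s])>\rho|V_s|\log|V_s|$ for some $s$, and we take $V'=V_s$.
\end{proof}

\begin{lemma}\label{paths}
Let $(H,\pi)$ be a properly edge-colored weighted $\rho$-expander, where $\rho>0$. Any two vertices $x,y$ are joined by a random path on which each color appears at most $8/\rho$ times in expectation, and each vertex is internal with probability at most $8/\rho$.
\end{lemma}

\begin{proof}
Applying \eqref{wexp} to the indicator of a component shows that $H$ is connected. Let $\omega$ be a nonnegative weighting of $Z=C\cup V(H)$ with total weight $1$, and give each edge the weight of its color. By the minimax theorem, it suffices to find an $x$--$y$ path whose edges and internal vertices weigh at most $8/\rho$ in total.

Let $F_x(v)$ be the least weight of a path from $x$ to $v$, counting its edges and its vertices other than $x$. Then $F_x(v)-F_x(u)\le\omega(\gamma(uv))+\omega(v)$ for every edge $uv$. For $\lambda>0$, let $\nu_\lambda$ be proportional to $\pi e^{-\lambda F_x}$. The edges at a vertex have distinct colors and distinct other ends, so \eqref{wexp} gives
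\[
\rho\,D(\nu_\lambda\|\pi)\le2\sum_{z\in Z}\min\{1,\lambda^2\omega(z)^2\}.
\]
The function $\lambda^{-1}\log\EE_\pi e^{-\lambda F_x}$ has derivative $\lambda^{-2}D(\nu_\lambda\|\pi)$. It tends to $-\EE_\pi F_x$ as $\lambda\to0$, and to $0$ as $\lambda\to\infty$. Therefore
\[
\EE_\pi F_x\le\frac2\rho\sum_{z\in Z}\int_0^\infty\min\{\lambda^{-2},\omega(z)^2\}\,d\lambda=\frac2\rho\sum_{z\in Z}2\omega(z)=\frac4\rho.
\]
The same holds for $F_y$, so $F_x(v)+F_y(v)\le8/\rho$ for some $v$. The union of the two corresponding paths contains the required path.
\end{proof}

\section{Fractional subdivisions: Averaging}\label{s4}
We use two results on uncolored graphs.

\begin{theorem}[Montgomery \cite{Mont}]\label{mont}
For every $s$ there is $K$ such that every $n$-vertex graph with average degree at least $K$ contains a $TK_s$ with at most $K\log n$ edges.
\end{theorem}

The second is the linking argument of Jung \cite{Jung} and Larman and Mani \cite{LM}.

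\begin{lemma}\label{link}
Suppose that a graph contains a copy $S$ of $TK_{3k}$, and $2k$ disjoint paths from given terminals to branch vertices of $S$. Then every pairing of the terminals is realized by $k$ disjoint paths.
\end{lemma}

\begin{proof}
Among such systems in which each path stops at its first branch vertex, choose one with the fewest edges outside $S$. Assign to each pair of terminals its own unused branch vertex $u$. Let $P$ be the path of one terminal in the pair. Follow the subdivided edge from $u$ towards the end of $P$ until it first meets a path $P'$ of the system. After this point $P'$ uses only edges of $S$, as otherwise we could improve the system by rerouting $P'$ to $u$. So $P'$ continues along the subdivided edge, and $P'=P$. Doing this for both terminals links the pair through $u$, and the resulting $k$ paths are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fractional}]
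Let $G$ be the graph, and put $k=\binom t2$ and $\rho=d(G)/(5\log n)$. We may assume that $\rho$ is large in terms of $t$. Take $(H,\pi)$ and $V'$ from Lemma \ref{extract}, and let $d'=d(H[V'])$. Since $|V'|>d'\ge\rho$, we can fix distinct $v_1,\dots,v_t\in V(H)$. Let $\omega$ be a nonnegative weighting of the colors with total weight $1$. By the minimax theorem, it suffices to find a $TK_t$ with these branch vertices whose edges weigh at most $1$.

From $H[V']$, delete all edges at $v_1,\dots,v_t$ and all edges of weight more than $4/d'$. Fewer than $d'/4$ colors are that heavy, so the average degree stays at least $3d'/4-2t\ge d'/2$. By Theorem \ref{mont}, there is a copy $S$ of $TK_{3k}$ that avoids $v_1,\dots,v_t$ and has weight $O_t(\log|V'|/d')=O_t(1/\rho)$.

For each $i$ and each branch vertex $u$ of $S$, take the random $v_i$--$u$ path of Lemma \ref{paths}. Condition it to avoid the other $v_j$, an event of probability at least $1/2$, and send $(t-1)/(3k)$ units of flow according to this distribution. Each $v_i$ sends $t-1$ units, and the total flow is $2k$. Every other vertex carries at most $2/3+32k/\rho\le1$, and the weight of the flow is at most $32k/\rho$. By the integrality of minimum cost flows, there are $2k$ paths to branch vertices of $S$, with $t-1$ starting at each $v_i$ and otherwise disjoint, of total weight at most $32k/\rho$.

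Delete $v_1,\dots,v_t$ from the union of $S$ and these paths, and take the second vertices of the paths as terminals. For each $i<j$, pair a terminal belonging to $v_i$ with one belonging to $v_j$. Lemma \ref{link} now yields a $TK_t$ with branch vertices $v_1,\dots,v_t$ inside the union. Its weight is $O_t(1/\rho)\le1$.
\end{proof}

\section{Rooted cycles: Trapping}\label{s5}
We first recall the proof of the upper bound, following Lin \cite{Lin}.

\begin{proof}[Proof of Theorem \ref{rooted}(i)]
Fix a vertex $x$. For $A\subseteq C$, let $U(A)$ be the set of vertices reached from $x$ by rainbow paths with colors in $A$. Suppose that $e_a$ edges of color $a$ leave $U(A)$. If $a\notin A$, their outer ends lie in $U(A\cup\{a\})$. If $a\in A$, their inner ends lie outside $U(A\setminus\{a\})$. In either case,
\[
\log\frac{|U(A\cup\{a\})|}{|U(A\setminus\{a\})|}\ge\frac{e_a}{2|U(A)|}.
\]
Let $A$ contain each color independently with probability $q$, and put $f(q)=\EE\log(n/|U(A)|)$. The sum over $a$ of the left-hand side has expectation $-f'(q)$. So \eqref{iso} gives $-f'\ge\rho f/2$, and $f(1/2)\le e^{-\rho/4}\log n\le1/10$. Thus some $A$ has $|U(A)|\,|U(C\setminus A)|\ge e^{-1/5}n^2$, and these two sets share a vertex $y\ne x$. The union of the two paths from $x$ to $y$ is rainbow and has only even degrees, so it contains a cycle through $x$.
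\end{proof}

The rest of this section proves part (ii) and Corollary \ref{pairs}.

\subsection{The construction}
Let $m$ be a large even integer and let $d=m^22^m$. Take disjoint color sets $B_i^0,B_i^1$ of size $m^2$ for $i\in[2^m]$, and call $B_i=B_i^0\cup B_i^1$ a \emph{block}.

\medskip\noindent\textbf{States.}
For $0\le j\le m$, let $k_j=2^{m-j}$. A \emph{state of stage $j$} is a triple $s=(I,h,b)$, where $I\subseteq[2^m]$ has size $k_j$, the \emph{key} $b$ is a color from some block, and $h:I\to\mathbb Z_{\ge0}$ has sum $|h|$ satisfying
\[
2mjk_j\le|h|\le2m(j+1)k_j.
\]
The state is \emph{final} if the upper bound is attained. We put $k(s)=k_j$. Group the states into \emph{layers} according to $(j,|h|)$, and number the layers $1,\dots,L$ in lexicographic order. Add a state $s_0$ in layer $0$ with $I=[2^m]$ and $k(s_0)=k_0$, and a state $s_\infty$ in layer $L+1$ with $k(s_\infty)=1$.

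A state $s$ in layer $\ell\le L$ has the \emph{palette} $T(s)=\bigcup_{i\in I}B_i^{\ell\bmod2}$, of size $m^2k(s)$. For $a\in T(s)\cap B_i$, define a state $sa$ in layer $\ell+1$ as follows.
\begin{itemize}
\item[(T1)] If $s=(I,h,b)$ is not final, then $sa=(I,h+\mathbf 1_i,b)$.
\item[(T2)] If $s=s_0$, then $sa=([2^m],0,a)$.
\item[(T3)] If $s=(I,h,b)$ is final in stage $j<m$, then $sa=(I',h',a)$. Here $I'$ is a half of $I$ on which $h$ is largest, and $h'\le h|_{I'}$ is chosen with $|h'|=|h|/2=2m(j+1)k_{j+1}$.
\item[(T4)] If $s$ is final in stage $m$, then $sa=s_\infty$.
\end{itemize}
We call (T1) an \emph{ordinary step} and the others \emph{gates}. In stage $j$ there are at most $2^{mk_j}$ choices of $I$, at most $2^{2mk_j}$ choices of $h$, and at most $2^{2m}$ choices of each of $b$ and $a$. So there are at most $2^{7mk_j}$ pairs $(s,a)$ with $s$ in stage $j$.

\medskip\noindent\textbf{Vertices.}
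Each state $s$ in layer $\ell\le L$ gets a class $V_s$ of $w_\ell$ vertices. For $\ell<L$, we put $w_{\ell+1}=4w_\ell$ if the steps from layer $\ell$ are ordinary, and $w_{\ell+1}=2^{7mk(s)}w_\ell$ if they are gates. The class $R=V_{s_0}$ and each stage $j<m$ have at most $w_L$ vertices, and stage $m$ has at most $2^{7m}w_L$. We give $W=V_{s_\infty}$ exactly $2^{8m}w_L$ vertices, so it contains at least half of all vertices.

Stage $j$ and the gate following it multiply the class size by $4^{2mk_j}2^{7mk_j}=2^{11mk_j}$, and $\sum_{i\ge j}k_i\le2k_j$. Hence the number of vertices is $w_0n_m$, where $n_m$ depends only on $m$ and $\log n_m=\Theta(m2^m)$. Given $n$, let $m$ be the largest even integer with $n_m^2\le n$. Take $w_0=\lfloor n/n_m\rfloor\ge\lfloor\sqrt n\rfloor$, and add the fewer than $n_m$ remaining vertices to $W$. Then
\begin{equation}\label{sizes}
\log n=\Theta(m2^m)\qquad\text{and}\qquad\log(n/|V_s|)=O(mk(s))\quad\text{for every state }s.
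\end{equation}
In particular, $m=\Theta(\log\log n)$ and $d=\Theta(\log n\log\log n)$.

\medskip\noindent\textbf{Edges between classes.}
For every $s\ne s_\infty$ and $a\in T(s)$, add a matching of color $a$ from all of $V_s$ into $V_{sa}$. For the gates from a given layer, there is room to make the images of all these matchings disjoint, and we do so. For ordinary steps from layer $\ell$, identify each class of layer $\ell$ with $\mathbb Z_{w_\ell}$, each class of layer $\ell+1$ with $\mathbb Z_{w_\ell}\times[4]$, and each $B_i^{\ell\bmod2}$ with $[m^2/4]\times[4]$. The color $(z,q)$ then joins $v$ to $(v+z,q)$.

As $w_\ell\ge m^2$, there are no multiple edges. In an ordinary step, $sa$ and $a$ determine $s$, so the edges from a vertex to the previous layer have distinct colors. Consecutive layers have disjoint palettes, so the coloring is proper. We also have the following.
\begin{itemize}
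\item[(D)] A vertex of $V_s$ with $s\ne s_\infty$ has exactly $m^2k(s)$ neighbors in the next layer, and at most $m^2k(s)/4$ in the previous one. A vertex of $W$ has at most one neighbor in the previous layer.
\end{itemize}

\noindent\textbf{Edges inside classes.}
On each class $V_s\ne R$, place a graph $G_s$ of maximum degree at most $2d$ such that
\begin{equation}\label{gap}
\cE_{G_s}(g)\ge\frac d2\sum_{v\in V_s}g(v)^2\qquad\text{whenever }\sum_{v\in V_s}g(v)=0.
\end{equation}
Such a graph exists because $|V_s|\ge d\ge50\log|V_s|$. Indeed, a binomial random graph with edge probability $d/|V_s|$ violates \eqref{gap} with probability at most $|V_s|e^{-d/16}$ by the matrix Chernoff bound \cite{Tropp}, and violates the degree bound with probability at most $|V_s|e^{-d/3}$. By Vizing's theorem, we can color all the $G_s$ properly from a single set of $2d+1$ new colors. This completes the graph $G$, which uses at most $4d+1$ colors.

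\subsection{Rainbow walks and expansion}
\begin{claim}\label{trap}
A rainbow walk that starts in $R$ and has at least one edge does not end in $R\cup W$.
\end{claim}

\begin{proof}
We show by induction that after each step, the walk is in a class $V_s$ with $s=(I,h,b)$ in some stage, and that
\begin{itemize}
\item[(a)] it has used the key $b$;
\item[(b)] it has used at least $h(i)$ colors of $B_i$, for each $i\in I$.
\end{itemize}
Since $R$ is independent, this holds after the first step by (T2). An edge inside a class does not change the state. An ordinary step forwards increases some $h(i)$ by one and uses a new color of $B_i$. An ordinary step backwards only decreases $h$. A gate (T3), crossed forwards, does not increase $h$, and its color becomes the key.

Two moves remain. Every gate edge from $V_s$ to the previous layer has color $b$, so it is forbidden by (a). A gate (T4) starts from a state with $I=\{i\}$ and $h(i)=2m(m+1)>|B_i|$, and such a state is impossible by (b).
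\end{proof}

We use Rothaus's lemma \cite[Lemma 5.1.4]{BGL}, which says that for every real function $g$ on a finite set $X$ and every constant $\alpha$,
\begin{equation}\label{roth}
\Ent_X((g+\alpha)^2)\le\Ent_X(g^2)+2\sum_{v\in X}g(v)^2.
\end{equation}

\begin{claim}\label{lsi}
The graph $G$ is an $\Omega(m)$-Sobolev expander.
\end{claim}

\begin{proof}
Adding a constant to $g$ does not change $\cE=\cE_G(g)$. By \eqref{roth}, it therefore suffices to prove
\begin{equation}\label{goal}
\Ent_{V(G)}(g^2)+2\sum_vg(v)^2=O(\cE/m)
\end{equation}
for functions $g$ with sum zero on $W$. Put $p_s=\sum_{v\in V_s}g(v)^2$. By \eqref{gap}, $p_{s_\infty}\le2\cE/d$. For each edge from a vertex $u$ to a vertex $v$ in the next layer, use $(g(u)-g(v))^2\ge g(u)^2/2-g(v)^2$. Summing and applying (D), we get
\[
\cE\ge\frac14\sum_{s\ne s_\infty}m^2k(s)p_s-p_{s_\infty}.
\]
Consequently, summing over all states,
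\begin{equation}\label{drift}
\sum_smk(s)p_s=O(\cE/m).
\end{equation}
This bounds the second term of \eqref{goal}. For the first, the definition of $\Ent$ gives
\[
\Ent_{V(G)}(g^2)\le\sum_s\Ent_{V_s}(g^2)+\sum_sp_s\log(n/|V_s|).
\]
The last sum is $O(\cE/m)$ by \eqref{sizes} and \eqref{drift}. The same is true of $\Ent_R(g^2)\le p_{s_0}\log n$. For any other class, let $\bar g$ be the mean of $g$ on $V_s$. By \eqref{roth} and \eqref{gap},
\[
\Ent_{V_s}(g^2)\le(\log n+2)\sum_{v\in V_s}(g(v)-\bar g)^2\le\frac{2(\log n+2)}d\,\cE_{G_s}(g)=O(\cE_{G_s}(g)/m).
\]
The graphs $G_s$ are disjoint subgraphs of $G$, so summing proves \eqref{goal}.
\end{proof}

Claims \ref{trap} and \ref{lsi} prove Theorem \ref{rooted}(ii). Note that by Lemma \ref{paths}, any two vertices of this graph are joined by a random path using each color $O(1/\log\log n)$ times in expectation.

\begin{proof}[Proof of Corollary \ref{pairs}]
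Take the Cartesian product of $n$ copies of $G$, with disjoint color sets. It has $N=n^n$ vertices and maximum degree $O(\log N\log\log n)$, and $\log\log\log N=(1+o(1))\log\log n$. Log-Sobolev inequalities pass to products with the same constant \cite[Section 5.2]{BGL}. A rainbow path from $x$ to $y$ projects to a rainbow walk in each coordinate, so no $i$ has $x_i\in R$ and $y_i\in W$. The proportion of such pairs is at most $(1-\lfloor\sqrt n\rfloor/(2n))^n=o(1)$.
\end{proof}

\section{Dissociated matrices: Cancelling}\label{s6}
A \emph{model} on $B$ colors is a tuple $M_1,\dots,M_B$ of real symmetric matrices of a common size $N$, each of operator norm at most $1$. Its \emph{weight} is the dimension of the common fixed space divided by $N$. Its \emph{profile} is the function $\phi$ on $[B]$, where $\phi(\ell)$ is the average of $N^{-1}\tr(M_{c_1}\cdots M_{c_\ell})$ over all sequences of $\ell$ distinct colors. By taking direct sums with suitable multiplicities, we can form any rational convex combination of models. Profiles and weights are then combined in the same proportions.

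\begin{lemma}\label{gadget}
There is a constant $K$ such that the following holds for large $B$. If $1\le\ell\le\sqrt B$ and $0\le\kappa\le B^{-\ell/2}e^{-K\log^2B}$, then some model on $B$ colors has profile equal to $-\kappa$ at $\ell$ and to $0$ elsewhere.
\end{lemma}

\begin{proof}
We find a model in which every nonempty rainbow word with nonzero trace has length $\ell$ and contains the color $1$, and in which $\phi(\ell)\ge B^{-\ell/2}e^{-K\log^2B}$. Multiplying $M_1$ by a suitable number in $[-1,0]$ then proves the lemma.

Let $r=\lceil\log B\rceil\ge3$. If $\ell<r$, let $M_1,\dots,M_\ell$ be the diagonal matrices given by the coordinate functions on $\{x\in\{\pm1\}^\ell:x_1\cdots x_\ell=1\}$, and let the other matrices be zero. Then $\phi(\ell)=1/\binom B\ell\ge B^{-r}$, as required.

Now suppose that $j=\ell-r\ge0$. Write $j=m_1+\dots+m_r$ with integers $0\le m_i\le\ell/r$. Choose disjoint sets $X_1,\dots,X_r\subseteq[B]\setminus[r]$ of size $q=\lfloor B/r\rfloor-1$. Our space has the orthonormal basis $e_{i,S}$, where $i\in[r]$, $S\subseteq X_i$ and $|S|\le m_i$. Its dimension is at most $rB^{\ell/r}\le re^\ell$. Put
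\[
N_i=\binom q{m_i}\qquad\text{and}\qquad\psi_i=N_i^{-1/2}\sum_{|S|=m_i}e_{i,S}.
\]
For $a\in X_i$, let $M_a$ exchange $e_{i,S}$ and $e_{i,S\cup\{a\}}$ whenever $a\notin S$ and $|S|<m_i$, and let it kill all other basis vectors. For $i\in[r]$, with indices modulo $r$, let
\[
M_i=\psi_i\,e_{i+1,\emptyset}^{\mathsf T}+e_{i+1,\emptyset}\,\psi_i^{\mathsf T}.
\]
The remaining matrices are zero. All these matrices are symmetric, have norm at most $1$ and have nonnegative entries.

The trace of a rainbow word is a sum over closed walks on the basis. The colors $1,\dots,r$ join the $r$ truncated cubes in a cycle, so such a walk either uses none of these colors or goes around the cycle exactly once. The first case is impossible, since a cube has no nonempty closed rainbow walk. In the second case, the walk crosses the $i$th cube between $\emptyset$ and a set of size $m_i$, which takes exactly $m_i$ steps. So the word has length $\ell$ and contains the color $1$.

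If each $u_i$ is a sequence of $m_i$ distinct colors from $X_i$, then the word $u_1,1,u_2,2,\dots,u_r,r$ has trace at least $\prod_iN_i^{-1/2}$. There are $\prod_im_i!\,N_i$ such words. We have $m_i!\,N_i\ge(B/2r)^{m_i}$ and $\prod_im_i!\ge j!/r^j$. Hence
\[
\phi(\ell)\ge\frac{\prod_im_i!\sqrt{N_i}}{re^\ell B^\ell}\ge\frac{\sqrt{j!}\,(B/2r^2)^{j/2}}{re^\ell B^\ell}
=\frac{B^{-\ell/2}}{re^rB^{r/2}}\left(\frac{j!}{(2e^2r^2)^j}\right)^{1/2}.
\]
Since $x^j/j!\le e^x$ for $x\ge0$, this is at least $B^{-\ell/2}e^{-O(\log^2B)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{matrix}]
For even $p$, Pisier's inequality for $p$-orthogonal sums \cite{Pisier} shows that a dissociated family satisfies $(N^{-1}\tr(\sum_cM_c)^p)^{1/p}\le K'p\sqrt d$, where $K'$ is an absolute constant. The sum has eigenvalue $d$ on the common fixed space. So $\mu(d)\le(K'p/\sqrt d)^p$, and choosing $p$ close to $\sqrt d/(eK')$ gives the upper bound.

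For the lower bound, call a model \emph{null} if its profile is zero. The hypercube gives a null model of weight $2^{-B}$ on $B$ colors, and we use this when $B$ is bounded. For large $B$, put $b=\lfloor\sqrt B\rfloor$ and suppose that we have a null model of weight $\beta$ on $B-b$ colors. Append $b$ identity matrices. The weight is unchanged, and the profile becomes
\[
\phi(\ell)=\binom b\ell\Big/\binom B\ell\le B^{-\ell/2},
\]
which vanishes for $\ell>b$. Let $a=\lceil e^{K\log^2B}\rceil$. For each $\ell\le b$, take the model of Lemma \ref{gadget} with $\kappa=\phi(\ell)/a$. Combining the enlarged model with these $b$ models in the proportions $1:a:\dots:a$ gives a null model on $B$ colors, of weight at least $\beta/(1+ab)$. After $O(\sqrt d)$ such steps, we have a null model on $d$ colors of weight $\exp(-O(\sqrt d\log^2d))$.

Take the direct sum of its images under all permutations of the colors. This preserves the weight and makes the trace of every nonempty rainbow word vanish. Finally, replace each $M_c$ by
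\[
\widetilde M_c=\bigoplus_{\sigma\in\{\pm1\}^d}\begin{pmatrix}M_c&\sigma_c\sqrt{I-M_c^2}\\ \sigma_c\sqrt{I-M_c^2}&-M_c\end{pmatrix}.
\]
These matrices are symmetric and orthogonal. Summing over $\sigma$ shows that the trace of a rainbow word of length $\ell$ is $2^d(1+(-1)^\ell)$ times its previous value, so it is zero. If $v$ is fixed by every $M_c$, then $(v,0)$ is fixed in every summand. So the new family is dissociated and has at least half the previous weight.
\end{proof}

\end{document}
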